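\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm \roman{enumi})}}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Af}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
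\newcommand{\Db}{\mathfrak{Db}}
\newcommand{\db}{\bar\partial}
\newcommand{\cHom}{\mathcal Hom}\newcommand{\cExt}{\mathcal Ext}
\newcommand{\Hrd}{H^{\rm rd}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Per}{Per}\DeclareMathOperator{\dist}{dist}

\title[Integral representations at singular points]{Integral
representations for solutions of Gau\ss-Manin systems at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:U\to S$ be any morphism of smooth quasi-projective complex varieties
and let $E$ be any flat algebraic connection on $U$. We show that integration
over rapid decay chains computes the solution complex of $f_+E$ on every open
subset of $S$, singular points included. Formal and Gevrey series solutions
along a submanifold, and smooth and Gevrey solutions on a real form, arise in
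the same way from chains with boundary. The Gevrey order corresponds to the
rate of decay of the integrand on this boundary. Over an affine curve, every
solution of every cohomology module of $f_+E$ in any of these classes is a
period. The last statement fails over higher-dimensional bases, where we
determine the holomorphic solutions of the individual modules as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:U\to S$ be a morphism between smooth connected quasi-projective complex
varieties of dimensions $n$ and $m$, and let $(E,\nabla)$ be a flat algebraic
connection on $U$. The direct image $\cN:=f_+E$ is a complex of $\cD_S$-modules
with holonomic cohomology modules
$$\cG^k:=\cH^kf_+E,$$
the Gau\ss-Manin systems of $E$. The guiding example is $E=\cO_Ue^g$, with
$\nabla=d+dg$, whose dual has the flat section $e^g$. We pass to the associated
analytic objects without changing notation, and write
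$\Sol(\cN,\cF):=R\cHom_{\cD_S}(\cN,\cF)$ for the complex of solutions with
values in $\cF$.

Extending work of Pham \cite{Ph1,Ph2}, Hien and Roucairol \cite{HR} treated the
case where $U$ is affine, $S=\Af^1$, $E=\cO_Ue^g$, and $f,g$ are algebraically
independent. They found a finite set $\Sigma$, containing all singular points,
such that the holomorphic solutions of $\cG^k$ on a simply connected open set
$V\subset\C\sm\Sigma$ are exactly the integrals
\begin{equation}\label{eq:HR}
t\longmapsto\int_{c_t}w\,e^{g}
\end{equation}
over flat families of rapid decay cycles $c_t\subset f^{-1}(t)$.

The period duality behind their proof was later established by Hien \cite{Hi}
for all flat algebraic connections; the case of curves is due to Bloch and
Esnault \cite{BE}. Representations like \eqref{eq:HR} have since been obtained
for $A$-hypergeometric systems \cite{ET,MH} and for Fourier transforms
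\cite{KT}, again away from the singular locus. At singular points, Huang, Lian
and Zhu \cite{HLZ} describe the solutions of certain regular systems by cycles.
Castro-Jim\'enez, Fern\'andez-Fern\'andez and Granger \cite{CG,CFG} obtain
Gevrey solutions of certain irregular hypergeometric systems as asymptotic
expansions of integrals.

In this article we remove the set $\Sigma$, together with the other hypotheses
of \cite{HR} listed above, and we treat divergent solutions in the same
generality. Near a singular point the homology groups of the fibres need not
form a local system. We therefore replace the family $(c_t)$ by a single chain
in the total space. A \emph{rapid decay chain over} an open set $V\subset S$ is
a sum $\sum\sigma\otimes\xi_\sigma$, locally finite over $V$. Here $\sigma$ is a
tame cell in $f^{-1}(V)$, and $\xi_\sigma$ is a flat section of $E^\vee$ which
decays rapidly where $\sigma$ leaves $U$ (Definition \ref{def:chain}). Let
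$\Hrd_q(V)$ be the homology of these chains. The period of a form $\alpha$ on a
chain $c$ is the current $f_*\langle c\wedge\alpha\rangle$.

\begin{theo}\label{thm:A}
For every open subset $V\subset S$ and every $q$, integration is an isomorphism
$$\Hrd_q(V)\xrightarrow{\ \sim\ }\Hy^{\,n+m-q}\big(V,\Sol(f_+E,\cO_S)\big).$$
\end{theo}

Divergent solutions appear when the chain has a small boundary. Let $Z\subset S$
be closed and subanalytic, and let $1<s\le\infty$. We call a rapid decay chain
\emph{$s$-negligible along $Z$} if, on each of its cells,
\begin{equation}\label{eq:negl}
|\xi_\sigma(x)|=
\begin{cases}
O\big(\exp(-\varepsilon\dist(f(x),Z)^{-1/(s-1)})\big)
 \text{ for some }\varepsilon>0,&s<\infty,\\
O\big(\dist(f(x),Z)^N\big)\text{ for all }N,&s=\infty.
\end{cases}
\end{equation}
Let $\Hrd_q(V;Z,s)$ be the homology of rapid decay chains modulo the negligible
ones. In Section \ref{sec:sol} we attach to $(Z,s)$ a Dolbeault complex
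$\cO^s_Z$. In the classical situations it is a resolution of a familiar sheaf:
\begin{center}
\begin{tabular}{l|l|l}
$Z$ & $s<\infty$ & $s=\infty$\\ \hline
$S$ & holomorphic functions & holomorphic functions\\
complex submanifold & Gevrey series of order $s$ along $Z$
 & formal series along $Z$\\
real form & Gevrey functions of order $s$ on $Z$ & $C^\infty$ functions on $Z$
\end{tabular}
\end{center}
A real form is a submanifold given by $\R^m\subset\C^m$ in local holomorphic
coordinates. Our main result (Theorem \ref{thm:main}) contains Theorem
\ref{thm:A} as the case $Z=S$.

\begin{theo}\label{thm:B}
For all $V$, $Z$, $s$ and $q$, integration is an isomorphism
$$\Hrd_q(V;Z,s)\xrightarrow{\ \sim\ }
\Hy^{\,n+m-q}\big(V,\Sol(f_+E,\cO^s_Z)\big).$$
\end{theo}

Over an affine curve, and so in the situation of \cite{HR}, it follows that
every holomorphic solution of every $\cG^k$ on every open set is the period of a
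cycle. Every formal solution at a singular point is the period of a chain. It is
Gevrey of order $s$ if and only if the boundary of the chain can be taken
$s$-negligible, and it converges if and only if the boundary can be taken to be
zero (Corollary \ref{cor:curve}). For $m\ge2$, a solution of a single $\cG^k$
need not be the period of a cycle, even locally (Example \ref{ex:SL2}). For
holomorphic solutions the local obstruction is confined to codimension two,
which leads to a description of all of them (Corollary \ref{cor:high}). We do
not treat distribution solutions, nor coefficient modules on $U$ other than
connections.

The holomorphic solution complex has known sheaf-theoretic descriptions, by real
blow-ups \cite{Sa} or by enhanced ind-sheaves \cite{DK}. An abstract isomorphism
of the shape of Theorem \ref{thm:A} can also be assembled from Hien's local
duality and the proper direct image theorem. What we add is that integration
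realizes such an isomorphism, and that it does so for every tame growth
condition on the base (Theorem \ref{thm:dual}). This gives access to the other
classes of solutions. The proof uses the structure theorem of Kedlaya and
Mochizuki \cite{Ke,Mo}. Our treatment of direct images is modelled on
Kashiwara's trace morphism \cite{Ka} and on the adjunction formulas of Kashiwara
and Schapira \cite{KS}. The description of Gevrey classes by exponentially small
errors goes back to the Ramis-Sibuya theorem and to Dyn'kin \cite{Dy}.

\section{The period pairing}

We fix a smooth variety $X\supset U$ such that $D:=X\sm U$ is a divisor with
simple normal crossings and $f$ extends to a projective morphism $F:X\to S$. Let
$M$ and $M^\vee$ be the meromorphic connections on $X$ defined by $E$ and
$E^\vee$. Locally they are direct summands of free $\cO_X(*D)$-modules of finite
rank.

\subsection{Definition}

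A subset of a real analytic manifold is called \emph{tame} if it is locally
definable in the polynomially bounded o-minimal structure $\R_{\rm an}^\R$
\cite{Mi}. A real function is tame if its graph is tame in the product with
$\PP^1(\R)$. Real exponents are needed only for irrational $s$; for the other
values one may read ``subanalytic'' for ``tame'' throughout.

Let $Y$ be a smooth quasi-projective variety, with the distance induced by a
real algebraic embedding into a Euclidean space. For $W\subset Y$ tame and open,
put $\tau=\tau_W:=\min(1,\dist(\cdot,Y\sm W))$. We use triangulation, Hardt's
triviality theorem and the \L ojasiewicz inequalities (see \cite{DM}). The
latter give, locally on $Y$:
\begin{itemize}
\item[(L1)] a tame function which is bounded on the compact subsets of $W$ is
$O(\tau^{-a})$ for some $a$;
\item[(L2)] a tame function on a subset of $W$ which is bounded below, and tends
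to $+\infty$ as $\tau\to0$, is at least $\tau^{-b}-C$ for some $b,C>0$.
\end{itemize}
All estimates below are meant locally on $Y$. A smooth function on $W$ is
\emph{tempered} if each of its derivatives, of order $\ge0$, is $O(\tau^{-N})$
for some $N$. A \emph{weight} is a continuous tame function $\rho:W\to\R$.

Given $a\ge1$ and a small $c>0$, we can cover $W$, in a chart, by balls $B_i$
with centres $x_i$ and radii $r_i$ comparable to $c\tau(x_i)^a$, such that the
balls $2B_i$ lie in $W$ and have bounded overlap. There is a subordinate
partition of unity $(\chi_i)$ whose derivatives of order $l$ are $O(r_i^{-l})$
\cite[\S1.4]{Ho1}. Let $u$ be continuous and tame on $W$. By (L1), applied to
its modulus of continuity, we can choose $a,c$ so that $u$ varies on each $2B_i$
by less than any prescribed $c'\tau^{a'}$. Then
$\tilde u:=\sum u(x_i)\chi_i$ is tempered and approximates $u$ to that accuracy.
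We call $\tilde u$ a \emph{smoothing} of $u$. We write $\tilde\rho$ and $\ell$
for smoothings of $\rho$ and of $-\log\tau$ with bounded error.

\begin{defi}
Let $\cP_{W,\rho}$ be the sheaf on $Y$ of smooth functions on $W$ all of whose
derivatives are $O(\tau^Ne^{-\rho})$ for all $N$. Let $\cB_{W,\rho}$ be the
sheaf on $Y$ of distributions on $W$ which are, locally on $Y$, finite sums of
derivatives $\partial^\beta\mu$ of measures $\mu$ on $W$ with
$$\int\tau^{-N}e^{\rho}\,d|\mu|<\infty\quad\text{for all }N.$$
Upper indices denote forms and currents with these coefficients.
\end{defi}

These are fine sheaves, stable under differentiation and under multiplication by
tempered functions. We have $\cP_{W,\rho}=e^{-\tilde\rho}\cP_{W,0}$, and
$\cP_{W,0}$ is the ideal of smooth functions flat on $Y\sm W$. Moreover
$\cB_{Y,0}$ is the sheaf $\Db_Y$ of all distributions.

A current $T\in\cB^\bullet_{W,\rho}$ with compact support in $Y$ can be
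evaluated on any form $\varphi$ on $W$ for which $e^{-\tilde\rho}\varphi$ is
tempered. Indeed, fix a smooth function $\chi$ on $\R$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
\begin{equation}\label{eq:limit}
T(\varphi):=\lim_{j\to\infty}T\big(\chi(\ell-j)\varphi\big).
\end{equation}
By dominated convergence the limit is the sum of the integrals
$\pm\int\partial^\beta\varphi\,d\mu$, so integration by parts remains valid. In
particular, let $W\subset W'$ and let $\rho'$ be a weight on $W'$ with
$\rho'\le\rho$ on $W$. Then \eqref{eq:limit} gives an inclusion
$\cB_{W,\rho}\subset\cB_{W',\rho'}$ which commutes with differential operators.

\begin{defi}\label{def:chain}
Let $O\subset U$ be open and tame in $X$, and let $\rho$ be a weight on $O$.
Consider the $E^\vee$-valued integration currents $\sigma\otimes\xi$ on $O$,
where $\sigma\subset O$ is an oriented tame $C^1$ cell of dimension $q$,
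relatively compact in $X$, and $\xi$ is a flat section of $E^\vee$ along
$\sigma$ with
$$|\xi|=O(\tau_O^Ne^{-\rho})\quad\text{on $\sigma$, for all }N.$$
Here $|\xi|$ is measured by pairing with local generators of $M$ over
$\cO_X(*D)$. We denote by $\cC^{-q}_{O,\rho}$ the sheaf on $X$ of currents which
are locally finite sums of these. A \emph{rapid decay chain over} $V\subset S$
is a section of $\cC:=F_*\cC^\bullet_{U,0}$ over $V$.
\end{defi}

Bounded tame cells have finite volume, and continuous tame simplices satisfy
Stokes' formula \cite{Hu}. After triangulating, one sees that the covariant
differential of a chain is, up to sign, its boundary in $O$. This is again a
chain, because the estimates pass to the faces. Thus $\cC^\bullet_{O,\rho}$ is a
subcomplex of the de Rham complex $\cB^\bullet_{O,\rho}(M^\vee)[2n]$. Its terms
are soft, since a chain can be multiplied by the characteristic function of a
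tame set. For $E=\cO_Ue^g$, (L2) shows that $\sigma\otimes e^g$ is a rapid decay
chain exactly when $\operatorname{Re}g\to-\infty$ as $\sigma$ approaches $D$.

Let $\cA^\bullet_X$ be the complex of smooth forms. The complex of right modules
$\omega_S\otimes\cN$ is represented by
$$K^\bullet:=F_*\big(\cA_X^{\bullet+n}(M)
\otimes_{F^{-1}\cO_S}F^{-1}\cD_S\big),$$
with differential
$\alpha\otimes P\mapsto\nabla\alpha\otimes P
+\sum_i df_i\wedge\alpha\otimes\partial_{t_i}P$ in local coordinates $t_i$ on
$S$. We use here that proper direct images commute with analytification
\cite[\S4.7]{HTT}.

Now let $W\subset S$ be tame and open, let $\rho$ be a weight on $W$, and put
$\Omega:=f^{-1}(W)$. We also write $\rho$ for its pull-backs. For
$T\in F_*\cB^\bullet_{\Omega,\rho}(M^\vee)$ we define
\begin{equation}\label{eq:per}
\Per(T)(\alpha\otimes P):=
\big(F_*\langle T\wedge\alpha\rangle\big)^{m,\bullet}\cdot P,
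\end{equation}
where the exponent selects the component of holomorphic degree $m$. For a chain
$c$, this current sends a test form $\eta$ of type $(0,\bullet)$ to
$\int_c\alpha\wedge f^*(P\eta)$. The current $\langle T\wedge\alpha\rangle$ lies
in $\cB^\bullet_{\Omega,\rho}\subset\cB^\bullet_{F^{-1}W,\rho}$. By (L1),
$\tau_W\circ F$ and $\tau_{F^{-1}W}$ are bounded by positive powers of each
other, so \eqref{eq:per} lies in $\cB^{m,\bullet}_{W,\rho}$. Integration by
parts shows that $\Per$ commutes with the differentials, with the usual sign
conventions. We obtain the \emph{period morphism}
\begin{equation}\label{eq:permor}
F_*\cC^\bullet_{\Omega,\rho}\longrightarrow
\cHom^\bullet_{\cD_S}(K^\bullet,\cB^{m,\bullet}_{W,\rho})[n+m]
\longrightarrow\Sol(\cN,\cB^{0,\bullet}_{W,\rho})[n+m].
\end{equation}

\subsection{Duality}

\begin{theo}\label{thm:dual}
For every tame open $W\subset S$ and every weight $\rho$ on $W$, the period
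morphism \eqref{eq:permor} is an isomorphism in the derived category of sheaves
on $S$.
\end{theo}

We divide the proof into four claims. The first two compare chains with smooth
forms on $X$, and the other two compare smooth forms with solutions on $S$.

\begin{claim}\label{cl:reg}
For all $Y,W,\rho$, the inclusion
$\cP^{0,\bullet}_{W,\rho}\subset\cB^{0,\bullet}_{W,\rho}$ of Dolbeault complexes
is a quasi-isomorphism.
\end{claim}

\begin{proof}
This is classical on $W$, so we consider germs at a boundary point of $W$, in a
chart. The Laplacian $\Delta$ is a constant multiple of
$\db\db^*+\db^*\db$, hence is homotopic to zero on $(\cB/\cP)^{0,\bullet}$. It
suffices to show that $\Delta$ is bijective on $\cB/\cP$.

Choose the balls $B_i$ so that $\rho$ varies by at most $1$ on $2B_i$. Let
$\chi_i'$ be rescaled cut-off functions, supported in $2B_i$ and equal to $1$ on
$\frac32B_i$. With $\Phi$ the fundamental solution of $\Delta$, put
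$$Qu:=\sum_i\chi_i'\,\Phi*(\chi_iu),\qquad
Q'u:=\sum_i\chi_i\,\Phi*(\chi_i'u).$$
These operators act on germs, since the radii tend to zero at the boundary. They
preserve $\cP$ and $\cB$, because $\Phi$ is locally integrable and
differentiating the cut-off functions costs only powers of $r_i^{-1}$. We have
$$\Delta Qu-u=\sum_i[\Delta,\chi_i'](\Phi*\chi_iu),\qquad
Q'\Delta u-u=-\sum_i\chi_i\,\Phi*([\Delta,\chi_i']u).$$
In the $i$-th terms, $\Phi$ is evaluated only at distance $\ge r_i/2$ from its
singularity. For $u=\partial^\beta\mu$, each derivative of these terms is
therefore bounded by a power of $r_i^{-1}$ times
$|\mu|(2B_i)=O(\tau(x_i)^Ne^{-\rho(x_i)})$, for all $N$. So both differences
belong to $\cP$. The first gives surjectivity and the second injectivity.
\end{proof}

\begin{claim}\label{cl:chain}
For all $O,\rho$ as in Definition \ref{def:chain}, the inclusion
$\cC^\bullet_{O,\rho}\subset\cB^\bullet_{O,\rho}(M^\vee)[2n]$ is a
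quasi-isomorphism.
\end{claim}

\begin{proof}
For $O$ relatively compact in $X$, let $C(O)\subset B(O)$ be the two complexes
of global sections. It is enough to prove that these inclusions are
quasi-isomorphisms. Indeed, for general $O$ and any open $X'\subset X$, the
complexes of sections with compact support in $X'$ are the unions of the
$C(O\cap X'')$, resp.\ $B(O\cap X'')$, over the tame open $X''\Subset X'$. The
cone of the inclusion is then a bounded complex of soft sheaves on which every
$\Gamma_c(X',\cdot)$ is acyclic. Comparing $X'=X$ with $X'=X\sm\{x\}$ shows that
its stalk at $x$ is acyclic.

\smallskip\noindent\emph{Mayer-Vietoris.}
Let $O=O_1\cup O_2$ and $\tau_i:=\tau_{O_i}$. We have
$\tau_{O_1\cap O_2}=\min(\tau_1,\tau_2)$, and $\max(\tau_1,\tau_2)\ge c\tau_O^a$
by (L1). Smoothing $\tau_1/(\tau_1+\tau_2)$ produces a tempered function
$\theta$ on $O$ supported in $\{\tau_1\ge\tau_2/2\}$, with $1-\theta$ supported
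in $\{\tau_2\ge\tau_1/2\}$. Multiplication by $\theta$ maps $B(O)$ to $B(O_1)$
and $B(O_2)$ to $B(O_1\cap O_2)$, and symmetrically for $1-\theta$. Hence
$$0\to B(O_1\cap O_2)\to B(O_1)\oplus B(O_2)\to B(O)\to0$$
is exact. The same holds for $C$, with the characteristic function of
$\{\tau_1\ge\tau_2\}$ in place of $\theta$.

\smallskip\noindent\emph{Reduction to constant coefficients.}
By the theorems of Kedlaya and Mochizuki (\cite{Ke,Mo}, see \cite[\S3]{Hi}), $U$
has a compactification on which $E^\vee$ splits, in small polysectors and after
ramification, into exponential twists of logarithmic connections. Fundamental
matrices of logarithmic connections, and their inverses, have moderate growth in
polysectors. So $U$ is covered by finitely many open sets, subanalytic in $X$,
on each of which $E^\vee$ has a flat basis
$$e^{\varphi_1}v_1,\dots,e^{\varphi_r}v_r.$$
Here the $\varphi_\nu$ are holomorphic and subanalytic, and $(v_\nu)$ is a
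holomorphic frame which, like its dual frame, has moderate growth.

By Mayer-Vietoris and induction on the number of sets in a cover, we may assume
that $O$ lies in one of these sets and in a chart of $X$. By Cauchy's
inequalities, the $\varphi_\nu$ and both frames are tempered on $O$. In the flat
basis, $C(O)\subset B(O)$ thus becomes the direct sum of the corresponding
inclusions for the trivial connection and the weights
$\rho+\operatorname{Re}\varphi_\nu$.

We are left with scalar currents on a bounded tame open set $O\subset\R^{2n}$
with a weight $\psi$. By (L2), a cell is allowed in $C(O)$ if and only if its
closure in $O$ meets every set $\{\psi\ge-C\}$ in a compact set. By Hardt's
theorem, $\psi$ is definably trivial over $(-\infty,-R)$ for large $R$. We apply
Mayer-Vietoris to $\{\psi<-R\}$ and $\{\psi>-R-1\}$. This leaves two cases.

\smallskip\noindent\emph{Case 1: $O$ is definably homeomorphic to
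$O_0\times(-\infty,-R)$, with $\psi$ the second projection.}
Translation gives a continuous definable map $h:O\times[0,\infty)\to O$ with
$h(x,0)=x$ and $\psi(h(x,\lambda))=\psi(x)-\lambda$. If $A$ is the closure in
$O$ of an allowed cell, then the preimage of $\{\psi\ge-C\}$ in
$A\times[0,\infty)$ is compact. So $c\mapsto h_*(c\times[0,\infty))$ preserves
$C(O)$, and up to sign it is a contraction.

To contract $B(O)$, put $\gamma(x,\lambda):=(1+\lambda)/\tau(x)$. By polynomial
boundedness, $1/\tau(h)$ is bounded by a power of $\gamma$. We smooth $h$, with
$1/\gamma$ in the role of $\tau$ and with an error bounded by a small multiple
of a high power of $1/\gamma$. We obtain a smooth map
$\tilde h:O\times[0,\infty)\to O$ such that
$|\psi(\tilde h)-\psi(h)|\le1$, and such that $1/\tau(\tilde h)$ and all
derivatives of $\tilde h$ are bounded by powers of $\gamma$. Adding the equally
small term $\chi(\lambda)(x-\tilde h(x,0))$, we arrange $\tilde h(x,0)=x$.

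For a test form $\varphi$ on $O$, the form
$I\varphi:=\int_0^\infty\iota_{\partial_\lambda}\tilde h^*\varphi\,d\lambda$ is
tempered, $\psi$ is bounded below on its support, and
$dI\varphi+Id\varphi=-\varphi$. By \eqref{eq:limit}, $T\circ I$ is defined for
$T\in B(O)$. If $T$ has coefficients $\partial^\beta\mu$, the chain rule
expresses $T\circ I$ by derivatives of measures
$\tilde h_*(b\,\mu\otimes d\lambda)$, with $b$ bounded by a power of $\gamma$.
The integral of $\tau^{-N}e^\psi$ against the total variation of such a measure
is at most
$$C\int_O\int_0^\infty\gamma(x,\lambda)^{N'}e^{\psi(x)-\lambda}\,
d\lambda\,d|\mu|(x)<\infty.$$
Thus $T\circ I\in B(O)$, and $B(O)$ is acyclic too.

\smallskip\noindent\emph{Case 2: $\psi$ is bounded below.}
Now $C(O)$ consists of the tame chains with compact support in $O$. By de Rham's
theorem, its inclusion into the complex $B_c$ of currents with compact support
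in $O$ is a quasi-isomorphism.

By Hardt's theorem for $\psi$, the set $O$ retracts by a definable deformation
onto $A:=\{\psi\le R'\}$ for large $R'$, without increasing $\psi$. By Hardt's
theorem for $1/\tau$ on $A$, the set $A$ retracts by a definable deformation
onto a compact subset. As $\psi$ is bounded on $A$, we get a definable homotopy
$h:O\times[0,1]\to O$ from the identity to a map with relatively compact image,
with $\psi(h(x,\lambda))\le\psi(x)+C$. We smooth it as in Case 1, keeping
$\tau(\tilde h)\ge\tau(h)/2$. The estimate of Case 1, now over $[0,1]$ and
without the factor $e^{-\lambda}$, shows that its homotopy operator preserves
$B(O)$. This operator also preserves $B_c$, and it joins the identity to a map
$B(O)\to B_c$. Hence $B(O)/B_c$ is acyclic.
\end{proof}

For $Y$ of dimension $p$, write $\cB_Y^\sharp:=\cB^{p,\bullet}_{W,\rho}[p]$. On
a variety mapping to $Y$ we use the pull-backs of $W$ and $\rho$.

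\begin{claim}\label{cl:serre}
Let $G:Y'\to Y$ be a projective morphism of smooth varieties and $\cL$ a
coherent algebraic sheaf on $Y'$. The direct image of currents induces an
isomorphism
$$RG_*R\cHom_{\cO_{Y'}}(\cL,\cB^\sharp_{Y'})\xrightarrow{\ \sim\ }
R\cHom_{\cO_Y}(RG_*\cL,\cB^\sharp_Y).$$
\end{claim}

\begin{proof}
We work at a point $y\in\overline W$. We first show that $\cB$ is obtained from
$\Db$ by an exact functor.

Call the germ at $y$ of a real tempered function $w$ on $W$ \emph{steep} if
$e^{-w}=O(\tau^N)$ for all $N$. Then $e^{-w}$ extends to a smooth function flat
on $Y\sm W$. For a $C^\infty_{Y,y}$-module $L$, let $\Lambda L$ be the direct
limit of copies $L_w$ of $L$, indexed by the steep $w$, with transition maps
$e^{w'-w}:L_w\to L_{w'}$ whenever $w-w'$ is steep. Any two indices $w_1,w_2$
have the common successor $-\frac12\log(e^{-w_1}+e^{-w_2})$. So the system is
directed, and $\Lambda$ is exact.

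The maps $u\mapsto e^{-\tilde\rho-w}u|_W$ induce an isomorphism
\begin{equation}\label{eq:Lambda}
\Lambda\Db_{Y,y}\xrightarrow{\ \sim\ }(\cB_{W,\rho})_y.
\end{equation}
It is injective because a distribution supported in $Y\sm W$ is annihilated by
every function flat on that set. For surjectivity, let $\mu$ be as in the
definition of $\cB$. Choose an increasing sequence $t_N\ge N$ with
$\int_{\ell\ge t_N}e^{\rho+2N\ell}d|\mu|\le2^{-N}$, and put
$$w:=\sum_{N\ge1}(\ell-t_N)\big(1-\chi(\ell-t_N)\big).$$
This function is steep, and $\int e^{\rho+2w}d|\mu|<\infty$. By the Leibniz
rule, $e^{\tilde\rho+w}\partial^\beta\mu$ is a sum of derivatives of finite
measures, so it extends to a distribution near $y$. This proves
\eqref{eq:Lambda}.

The morphism in the claim is compatible with composition. It therefore suffices
to treat closed embeddings and projections.

Let $Y'=\{z_1=\dots=z_c=0\}\subset Y$. By adjunction we may take
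$\cL=\cO_{Y'}$. Multiplication by $z_1$ is surjective on $\Db_Y$, with kernel
$\bigoplus_j\Db_{\{z_1=0\}}\otimes\partial_{\bar z_1}^j\delta(z_1)$. By
iteration, the Koszul complex of $z_1,\dots,z_c$ on $\Db_Y$ is a
$C^\infty_Y$-linear resolution of
$\bigoplus_\beta\Db_{Y'}\otimes\partial_{\bar z}^\beta\delta(z)$. Applying
$\Lambda$ we find
$$R\cHom_{\cO_Y}(\cO_{Y'},\cB_{W,\rho})\simeq
\bigoplus_\beta\cB_{W\cap Y',\rho}\otimes\partial_{\bar z}^\beta\delta(z).$$
Indeed, the left side is concentrated in degree zero, and it is contained in the
right side by the Leibniz rule. Conversely the right side lies in
$\cB_{W,\rho}$ by (L1), and it is annihilated by the $z_i$. On the right side,
the Dolbeault complex in the variables $z$ is the Koszul complex of the
polynomial ring $\C[\partial_{\bar z}]$. Its only cohomology is
$\cB_{W\cap Y',\rho}\,\delta(z)\,d\bar z_1\wedge\dots\wedge d\bar z_c$. This is
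the assertion for closed embeddings.

Let $G:\PP^N\times Y\to Y$ be the projection, with $Y$ affine. Both sides of the
claim take complexes in degrees $\le-a$ to complexes in degrees $\ge a-C$, for a
constant $C$. Using a left resolution by sums of line bundles $\cO(j)$, we may
therefore assume $\cL=\cO(j)$. The morphism is then given by integration along
$\PP^N$ against the harmonic representatives of $H^\bullet(\PP^N,\cO(j))$.
Filter both complexes by the antiholomorphic degree along $Y$. The graded
complexes, and the map between them, are $C^\infty_Y$-linear.

For $\Db$ in place of $\cB$, the graded map is a quasi-isomorphism. To see this,
let the Hodge homotopy of $\PP^N$ between the identity and the harmonic
projection act on test forms with parameters in $Y$, and transpose. Since
$\PP^N$ is compact, the proof of \eqref{eq:Lambda} also gives
$\Lambda(G_*\Db)_y=(G_*\cB)_y$. The exactness of $\Lambda$ finishes the proof.
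\end{proof}

\begin{claim}\label{cl:flat}
The natural morphisms
$$\cP^\bullet_{\Omega,\rho}(M^\vee)\to
R\cHom_{\cD_X}(M,\cP^{0,\bullet}_{\Omega,\rho})\to
R\cHom_{\cD_X}(M,\cP^{0,\bullet}_{F^{-1}W,\rho})$$
are isomorphisms.
\end{claim}

\begin{proof}
The sheaf $\cP_{\Omega,\rho}$ is an $\cO_X(*D)$-module. Hence
$R\cHom_{\cO_X}(M,\cP_{\Omega,\rho})=M^\vee\otimes\cP_{\Omega,\rho}$, and the
Spencer resolution gives the first isomorphism.

For the second, take an affine open $X_0\subset X$ with \'etale coordinates in
which $D=\{x_1\cdots x_l=0\}$. Put $D_j:=\{x_j=0\}$,
$W_j:=F^{-1}W\sm(D_1\cup\dots\cup D_j)$ and
$\mathcal Q_j:=\cP_{W_{j-1},\rho}/\cP_{W_j,\rho}$. We must show that
$R\cHom_{\cD_X}(M,\mathcal Q_j)=0$. The algebraic module $M(X_0)$ has a finite
resolution by finitely generated projective $\cD(X_0)$-modules. So the stalk of
this complex at $x$ is the direct limit of the complexes
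$R\Hom_{\cD(X_0)}(M(X_0),\mathcal Q_j(\Pi))$, over small polydiscs $\Pi\ni x$.

Let $A$ be the complement of $W_{j-1}$. Multiplication by $e^{\tilde\rho}$
identifies $\mathcal Q_j(\Pi)$, as an $\cO(X_0)$-module, with the functions flat
on $A$ modulo those flat on $A\cup D_j$. The tame closed sets $A$ and $D_j$ are
regularly situated. By Whitney's extension theorem, Whitney jets on them which
agree on $A\cap D_j$ thus come from one smooth function
\cite[Ch.~I, \S\S4--5]{Ma}. Taylor expansion along $D_j$ therefore gives
$$\mathcal Q_j(\Pi)\simeq I[[x_j,\bar x_j]],$$
where $I$ is the space of smooth functions on $\Pi\cap D_j$ flat on $A\cap D_j$.
This module is the derived inverse limit of its quotients by the powers of
$x_j$. Since $x_j$ is invertible on $M(X_0)$, it follows that
$R\Hom_{\cO(X_0)}(M(X_0),\mathcal Q_j(\Pi))=0$. By the Spencer resolution, the
same holds over $\cD(X_0)$.
\end{proof}

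\begin{proof}[Proof of Theorem \ref{thm:dual}]
The complex of right modules $\cB_X^\sharp$ has the resolution
$\cB^\bullet_{F^{-1}W,\rho}[2n]\otimes_{\cO_X}\cD_X$ by fine induced modules, on
which $F_+$ is computed termwise. The formula
$T\otimes P\mapsto(F_*T)^{m,\bullet}\cdot P$ defines a trace morphism
$F_+\cB^\sharp_X\to\cB^\sharp_S$. For a coherent algebraic right $\cD_X$-module
$\cM$, the trace gives a functorial morphism
\begin{equation}\label{eq:adj}
RF_*R\cHom_{\cD_X}(\cM,\cB^\sharp_X)\longrightarrow
R\cHom_{\cD_S}(F_+\cM,\cB^\sharp_S).
\end{equation}
For $\cM=\cL\otimes\cD_X$ we have $F_+\cM=RF_*\cL\otimes\cD_S$, and
\eqref{eq:adj} is the isomorphism of Claim \ref{cl:serre}. Every $\cM$ has a
left resolution by such modules. By the truncation argument used there,
\eqref{eq:adj} is always an isomorphism.

Take $\cM=\omega_X\otimes M$. With Claims \ref{cl:reg} and \ref{cl:flat} we
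obtain an isomorphism
\begin{equation}\label{eq:smooth}
F_*\cP^\bullet_{\Omega,\rho}(M^\vee)[2n]\xrightarrow{\ \sim\ }
\Sol(\cN,\cB^{0,\bullet}_{W,\rho})[n+m].
\end{equation}
To identify it, resolve $\cM$ by $\cA_X^{\bullet+n}(M)\otimes\cD_X$. The
morphism of Claim \ref{cl:flat} sends a form $T$ to the map of resolutions
$\alpha\otimes P\mapsto\langle T\wedge\alpha\rangle\otimes P$. Applying $F_+$
and the trace yields \eqref{eq:per}. So \eqref{eq:smooth} is the restriction of
$\Per$ to smooth forms.

Finally, both inclusions
$$\cC^\bullet_{\Omega,\rho}\ \subset\ \cB^\bullet_{\Omega,\rho}(M^\vee)[2n]
\ \supset\ \cP^\bullet_{\Omega,\rho}(M^\vee)[2n]$$
are quasi-isomorphisms. For the first this is Claim \ref{cl:chain}. For the
second it follows from Claim \ref{cl:reg} by filtering by the holomorphic
degree, since $M^\vee$ is flat over $\cO_X$. All the sheaves are soft, so the
inclusions remain quasi-isomorphisms after applying $F_*$. The map $\Per$ is
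defined on the middle complex and is an isomorphism on the right one. Hence it
is an isomorphism on the left one.
\end{proof}

\section{Holomorphic, Gevrey and formal solutions of Gau\ss-Manin systems}
\label{sec:sol}

Let $Z\subset S$ be closed and subanalytic. We put $W:=S\sm Z$,
$\tau:=\tau_W$ and $\Omega:=f^{-1}(W)$. For $1<s<\infty$, let
$\kappa:=1/(s-1)$.

\subsection{Definition}

For $s<\infty$ we form the unions of sheaves
$$\cJ^s:=\bigcup_{\varepsilon>0}\cP_{W,\varepsilon\tau^{-\kappa}}
\subset C^\infty_S,\qquad
\cB^s:=\bigcup_{\varepsilon>0}\cB_{W,\varepsilon\tau^{-\kappa}}\subset\Db_S.$$
For $s=\infty$ we put $\cJ^\infty:=\cP_{W,0}$ and $\cB^\infty:=\cB_{W,0}$.

\begin{defi}
We denote by $\cO^s_Z$ the Dolbeault complex $(C^\infty_S/\cJ^s)^{0,\bullet}$, a
complex of $\cD_S$-modules supported on $Z$.
\end{defi}

For $Z=S$ this is a resolution of $\cO_S$. In general, Claim \ref{cl:reg} gives
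a quasi-isomorphism
\begin{equation}\label{eq:quot}
\cO^s_Z\xrightarrow{\ \sim\ }(\Db_S/\cB^s)^{0,\bullet}.
\end{equation}

\subsection{Results on the complexes $\cO^s_Z$}

For $s=\infty$, $\cO^s_Z$ is the Dolbeault complex of Whitney functions on $Z$.
It resolves the formal completion of $\cO_S$ along $Z$ if $Z$ is a complex
analytic subset, and it resolves $C^\infty_Z$ if $Z$ is a real form
\cite[\S5]{KS}.

A formal series along a complex submanifold $Z$, or a smooth function on a real
form $Z$, is \emph{Gevrey of order $s$} if its derivatives satisfy
\begin{equation}\label{eq:gevrey}
|\partial_t^\beta u|\le A^{|\beta|+1}\,|\beta|!^{\,s}\quad\text{locally on }Z.
\end{equation}
The next statement is a form of the results of Ramis-Sibuya and Dyn'kin
mentioned in the introduction. We include a proof since we need all cohomology
degrees.

\begin{prop}\label{prop:gevrey}
Let $Z$ be a complex submanifold or a real form, and let $s<\infty$. Then
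$\cO^s_Z$ has cohomology only in degree zero. Taylor expansion along $Z$
identifies this cohomology with the $\cD_S$-module of Gevrey series, resp.\
Gevrey functions, of order $s$.
\end{prop}

\begin{proof}
We may assume that $Z$ is a proper real linear subspace of $\C^m$ of one of the
two types, and that $\tau$ is the Euclidean distance to it. We work in a ball
about $0$, which we rescale and shrink as needed. Put $r_j:=2^{-j}$ and
$\eta_j:=\exp(-\varepsilon r_j^{-\kappa})$; we may decrease $\varepsilon$
finitely many times. Let $T_j$ be the part of the ball where $\tau<r_j$. It is
convex. By H\"ormander's theorem \cite[\S4.4]{Ho2}, the $\db$-equation is
solvable in $L^2(T_j)$ with a bound independent of $j$. So for a closed
$(0,q)$-form $\alpha$ with coefficients in $\cJ^s$, $q\ge1$, there are forms
$v_j$ on $T_j$ with
$$\db v_j=\alpha,\qquad\|v_j\|_{L^2}=O(\eta_j).$$

\emph{Higher cohomology.} Let $q\ge2$. Solve $\db w_j=v_{j+1}-v_j$ on $T_{j+1}$
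with $\|w_j\|_{L^2}=O(\eta_j)$. Let $\theta_j$ be a rescaled cut-off function of
$\tau$, equal to $1$ for $\tau\le r_{j+2}$ and supported in $\{\tau<r_{j+1}\}$.
Off $Z$, the form $v:=v_0+\sum_j\db(\theta_jw_j)$ satisfies $\db v=\alpha$. On
$\{r_{j+2}\le\tau<r_{j+1}\}$ it equals $v_j+\db(\theta_jw_j)$, which has norm
$O(\eta_j/r_j)$. Thus $v$ has coefficients in $\cB^s$. By Claim \ref{cl:reg},
$\alpha$ has a primitive with coefficients in $\cJ^s$. The long exact sequence
now gives $\cH^q\cO^s_Z=0$ for $q\ge1$.

\emph{The expansions are Gevrey.} Let $u$ be smooth, with $\alpha:=\db u$ having
coefficients in $\cJ^s$. The functions $b_j:=u-v_j$ are holomorphic. By interior
elliptic estimates, every derivative of $u-b_j$ is $O(\eta_j)$ on $T_{j+1}$. Put
$a_0:=b_0$ and $a_j:=b_j-b_{j-1}$. Then $a_j=O(\eta_j)$ on $T_{j+1}$, and
$\partial_t^\beta u=\sum_j\partial_t^\beta a_j$ on $Z$. The estimate
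\eqref{eq:gevrey} follows from Cauchy's inequalities and
\begin{equation}\label{eq:sum}
\sum_jr_j^{-N}\eta_j\le A^{N+1}N!^{1/\kappa}.
\end{equation}

\emph{Injectivity.} Suppose that all $\partial_t^\beta u$ vanish on $Z$. Let
$r_{l+3}<\tau(t)\le r_{l+2}$, and let $z\in Z$ be the point nearest to $t$. We
have $u(t)=\sum_{j\le l}a_j(t)+O(\eta_l)$. The Taylor polynomials of degree $<N$
at $z$ of all the $a_j$ add up to zero, so we may subtract them. We apply
Cauchy's inequalities to the remainders for $j\le l$, and to the polynomials for
$j>l$. This gives
$$|u(t)|\le C\eta_l+C\sum_j\eta_j\,(8\tau(t)/r_j)^N.$$
Use \eqref{eq:sum}, and take $N$ close to a small multiple of
$\tau(t)^{-\kappa}$. We find $u=O(\exp(-\varepsilon'\tau^{-\kappa}))$, so
$u\in\cB^s$. By Claim \ref{cl:reg}, $u\in\cJ^s$.

\emph{Surjectivity.} Let $u_0$ satisfy \eqref{eq:gevrey}. Write $t=z+\zeta$ with
$z\in Z$ and $\zeta\perp Z$, and put
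$$p_N(t):=\sum_{|\beta|=N}\partial^\beta u_0(z)\frac{\zeta^\beta}{\beta!},\qquad
\vartheta_N:=\chi\big(c^{-1}(N+1)^{1/\kappa}\tau\big),\qquad
u:=\sum_N\vartheta_Np_N.$$
For small $c$, each derivative of $p_N$ is $O(e^{-2N})$ on the support of
$\vartheta_N$, while each derivative of $\vartheta_N$ grows polynomially in $N$.
So $u$ is smooth and has the expansion $u_0$. Off $Z$,
$$\db u=\sum_Np_N\,\db\vartheta_N+
\sum_N(\vartheta_N-\vartheta_{N+1})\,\db(p_0+\dots+p_N).$$
The form $\db(p_0+\dots+p_N)$ is zero in the complex case. In the real case it
is $\frac12\sum_i(\partial p_N/\partial z_i)\,d\bar t_i$. So each derivative of
the $N$-th terms is $O(e^{-N})$, and these terms vanish unless
$N+2\ge(c/\tau)^\kappa$. Hence $\db u$ has coefficients in $\cJ^s$.
\end{proof}

\subsection{Families of rapid decay chains}

Let $\cC^{Z,s}\subset\cC$ consist of the chains satisfying \eqref{eq:negl}.

\begin{lemm}\label{lem:negl}
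We have
$\cC^{Z,s}=\bigcup_{\varepsilon>0}
F_*\cC^\bullet_{\Omega,\varepsilon\tau^{-\kappa}}$ for $s<\infty$, and
$\cC^{Z,\infty}=F_*\cC^\bullet_{\Omega,0}$. These are subcomplexes of $\cC$ with
soft terms.
\end{lemm}

\begin{proof}
A nonzero flat section vanishes nowhere, so a negligible cell with nonzero
coefficient lies in $\Omega$. By (L1), $\tau_\Omega$ and
$\tau_U\cdot(\tau\circ f)$ are bounded by positive powers of each other, locally
on $X$. The geometric mean of \eqref{eq:negl} and of the estimates
$|\xi|=O(\tau_U^N)$ therefore gives the condition of Definition \ref{def:chain},
with a smaller $\varepsilon$. Conversely that condition implies both estimates.
Since $F$ is proper, $\varepsilon$ can be chosen uniformly, locally on $S$.
Softness again follows by cutting chains along tame sets.
\end{proof}

Consequently $\Hrd_q(V;Z,s)=\Hy^{-q}(V,\cC/\cC^{Z,s})$.

A chain $c$ of dimension $n+m+k$ over $V$ has a slice $c_t\subset f^{-1}(t)$ of
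dimension $n-m+k$ for almost every $t$. Let $w$ be an algebraic $E$-valued form
of that degree, and let $dt=dt_1\wedge\dots\wedge dt_m$. Fubini's theorem gives
\begin{equation}\label{eq:slice}
\Per(c)(f^*dt\wedge w\otimes1)=\pm\Big(\int_{c_t}w\Big)\,dt.
\end{equation}
So our periods extend the integrals \eqref{eq:HR}. For a cycle $c$ and a closed
section of $K^k$, the period is a $\db$-closed current of type $(m,0)$. It is
therefore holomorphic on all of $V$, however the fibres degenerate.

\subsection{Solutions of the Gau\ss-Manin systems}

\begin{theo}\label{thm:main}
Integration induces isomorphisms in the derived category
$$\cC\xrightarrow{\ \sim\ }\Sol(\cN,\cO_S)[n+m],\qquad
\cC/\cC^{Z,s}\xrightarrow{\ \sim\ }\Sol(\cN,\cO^s_Z)[n+m].$$
They are compatible with the natural maps $\cO_S\to\cO^s_Z\to\cO^{s'}_Z$ for
$s\le s'$. In particular, Theorems \ref{thm:A} and \ref{thm:B} hold.
\end{theo}

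\begin{proof}
The first isomorphism is Theorem \ref{thm:dual} for the open set $S$ and the
weight $0$. Next apply that theorem to $W=S\sm Z$ with the weights
$\varepsilon\tau^{-\kappa}$, or with the weight $0$ if $s=\infty$. As $\cN$ is
coherent, $\Sol(\cN,\cdot)$ commutes with filtered direct limits. Lemma
\ref{lem:negl} then gives
$$\cC^{Z,s}\xrightarrow{\ \sim\ }\Sol(\cN,(\cB^s)^{0,\bullet})[n+m].$$
All these maps are given by the one formula \eqref{eq:per}. That formula
therefore defines a map
$\cC/\cC^{Z,s}\to\cHom^\bullet_{\cD_S}(K^\bullet,
(\Db_S/\cB^s)^{m,\bullet})[n+m]$. The three maps form a morphism between the
distinguished triangles attached to $\cC^{Z,s}\subset\cC$ and to
$\cB^s\subset\Db_S$. Two of them are isomorphisms, hence so is the third, and we
conclude by \eqref{eq:quot}. The compatibilities hold already on the level of
complexes.
\end{proof}

It remains to pass from $\cN$ to its cohomology modules. Suppose that $\cO^s_Z$
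resolves a sheaf $\cF$, as in the table of the introduction. Evaluating
$\Per(c)$ on closed sections of $K^k$ gives
$$\Psi^k:\Hrd_{n+m+k}(V;Z,s)\longrightarrow\Hom_{\cD_V}(\cG^k|_V,\cF|_V).$$
By Theorem \ref{thm:main}, $\Psi^k$ is identified with the map which applies
$\cH^k$ to a morphism $\cN|_V\to\cF|_V[-k]$ in the derived category. So $\Psi^k$
is bijective if $\cG^l=0$ for all $l>k$. This is the case, over any base, if $U$
is affine and $k=0$.

\begin{coro}\label{cor:curve}
Let $S$ be an affine curve and $V\subset S$ any open subset.
\begin{enumerate}
\item The map $\Psi^k$ is surjective for every $k$ and every such $\cF$.
\item For $\cF=\cO_S$ there is an exact sequence
$$0\to\Hy^1(V,\Sol(\cG^{k+1},\cO_S))\to\Hrd_{n+1+k}(V)
\xrightarrow{\Psi^k}\Hom_{\cD_V}(\cG^k|_V,\cO_V)\to0.$$
The first term vanishes if $V$ is simply connected and contains no singular
point of $\cG^{k+1}$.
\item Every formal solution of $\cG^k$ at $t_0\in S$ is the period of a rapid
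decay chain over a neighbourhood of $t_0$ whose boundary is $\infty$-negligible
along $\{t_0\}$. The solution is Gevrey of order $s$ if and only if the chain
can be chosen with $s$-negligible boundary. It converges if and only if the
chain can be chosen to be a cycle.
\end{enumerate}
\end{coro}

\begin{proof}
The ring $\cD(S)$ of algebraic differential operators has global dimension one
\cite[\S2.6]{HTT}. Hence $\cN\simeq\bigoplus_l\cG^l[-l]$, and
$$\Hrd_{n+1+k}(V;Z,s)\simeq\bigoplus_{j\ge0}\Hy^j(V,\Sol(\cG^{k+j},\cF)).$$
The map $\Psi^k$ is the projection onto the term $j=0$, which proves i). For
$\cF=\cO_S$ the terms with $j\ge2$ vanish, because $V$ is Stein and the modules
have projective resolutions of length one. Away from the singular points of
$\cG^{k+1}$, the complex $\Sol(\cG^{k+1},\cO_S)$ is a local system. This proves
ii). Part iii) follows from i), Proposition \ref{prop:gevrey} and the
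compatibilities in Theorem \ref{thm:main}.
\end{proof}

\begin{exam}
Let $U=\{(t,x)\in\Af^2\mid1+tx^2\ne0\}$, $f=t$ and $E=\cO_Ue^{-x^2}$. Consider
$$c:=\{(t,x)\in\C\times\R\mid|t|x^2\le\tfrac12\}\otimes e^{-x^2}.$$
This is a rapid decay $3$-chain. On its boundary the coefficient equals
$e^{-1/(2|t|)}$, so the boundary is $2$-negligible along $\{0\}$. By
\eqref{eq:slice}, the period of $dt\wedge dx/(1+tx^2)$ is, up to sign, the
expansion
$$\int_{|t|x^2\le1/2}\frac{e^{-x^2}\,dx}{1+tx^2}\ \sim\
\sum_{j\ge0}(-1)^j\,\Gamma(j+\tfrac12)\,t^j.$$
This series is Gevrey of order $2$ and of no smaller order. So no chain with the
same periods has an $s$-negligible boundary with $s<2$.
\end{exam}

Corollary \ref{cor:curve}~i) does not extend to bases of higher dimension.

\begin{exam}\label{ex:SL2}
Let $f:SL_2\to\Af^2$ be the first column, and let $E$ be the trivial connection.
The map $f$ is a bundle of affine lines over $\Af^2\sm\{0\}$. With $j$ the
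inclusion of this open set, we get $\cN=j_+\cO[1]$ and $\cG^{-1}=\cO_{\Af^2}$.
But $\Sol(\cN,\cO)=j_!\C[-1]$ has zero stalk at the origin. So the constant
solution $1$ of $\cG^{-1}$ is not the period of a cycle over any neighbourhood
of $0$.
\end{exam}

For general $S$, let $\Sigma\subsetneq S$ be a closed algebraic subset
containing the singular loci of all the $\cG^l$. Let $\overline{\cH}_k$ be the
quotient of the homology sheaf $\cH^{-(n+m+k)}\cC$ by its subsheaf of sections
supported in $\Sigma$.

\begin{coro}\label{cor:high}
There is a closed analytic subset $T\subset S$ of codimension at least two such
that, for every $k$ and every open $V\subset S$, integration is an isomorphism
$$\Gamma(V\sm T,\overline{\cH}_k)\xrightarrow{\ \sim\ }
\Hom_{\cD_V}(\cG^k|_V,\cO_V).$$
\end{coro}

\begin{proof}
By Kashiwara's theorem, $\cExt^j_{\cD_S}(\cG^l,\cO_S)$ is constructible, with
support of codimension at least $j$ \cite[\S4.6]{HTT}. Let $T$ be the union of
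the closures of these supports for $j\ge2$. On $S\sm T$, Theorem \ref{thm:main}
and the spectral sequence for $\Sol(\cN,\cO_S)$ give an exact sequence
$$0\to\cExt^1_{\cD_S}(\cG^{k+1},\cO_S)\to\cH^{-(n+m+k)}\cC\to
\cHom_{\cD_S}(\cG^k,\cO_S)\to0.$$
The first sheaf is supported in $\Sigma$, and the last has no nonzero section
supported in $\Sigma$. Hence
$\overline{\cH}_k\simeq\cHom_{\cD_S}(\cG^k,\cO_S)$ on $S\sm T$. Holomorphic
functions extend uniquely across $T$, so every solution on $V\sm T$ extends
uniquely to a solution on $V$.
\end{proof}

By Example \ref{ex:SL2}, the bound on the codimension of $T$ is optimal.

\end{document}
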